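\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\triple}[3]{\{#1\}\;#2\;\{#3\}}
\newcommand{\sure}[1]{\lceil #1\rceil}
\newcommand{\de}[1]{\llbracket #1\rrbracket}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\nd}{\mathbin{\&}}
\newcommand{\bignd}{\mathop{\mbox{\Large\&}}}
\newcommand{\D}{\mathcal D}
\newcommand{\wpre}{\mathsf{wp}}
\newcommand{\skp}{\mathsf{skip}}
\newcommand{\iftf}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\whl}[2]{\mathsf{while}\ #1\ \mathsf{do}\ #2}
\newcommand{\rn}[1]{\textnormal{\textsc{#1}}}
\newcommand{\DOL}{\mathsf{DOL}}
\newcommand{\Base}{\mathsf{Base}}

\title{A Complete Demonic Outcome Logic}
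\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Programs that mix random and adversarial choices are naturally specified by the distributions of outcomes that they can produce. Demonic Outcome Logic is a sound logic for such specifications, but its completeness was left open, even without loops. In this paper, we settle the question. The published rules are incomplete, already for a loop with four states. We replace their four loop rules by a single rule based on a \emph{catalyst}, an assertion that is mixed into both sides of a triple and then cancelled. Together with one trivial axiom, this rule gives a complete logic for finite-state programs. Two more rules give relative completeness for all programs, including nested and divergent loops, with the original assertions and with side conditions in first-order arithmetic. None of the four additions can be dropped. We also obtain a sound and relatively complete logic for programs with unbounded nondeterminism.
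\end{abstract}

\section{Introduction}

When a randomized program runs against an adversary, it has many possible output distributions, and a correctness proof must cover all of them. Zilberstein, Kozen, Silva, and Tassarotti \cite{dol} designed \emph{Demonic Outcome Logic} ($\DOL$) for this task. Its assertions are finite combinations of state predicates by a probabilistic connective $\oplus_p$ and a nondeterministic connective $\nd$. They deliberately omit disjunction and existential quantification over outcomes, which would break idempotence.

The main theorem of \cite{dol} is soundness. Completeness is left open there (Remark~1), and the known results for other logics do not supply it. Those results concern programs that do not combine the two effects \cite{hartog,ellora,ol,batz,sun}, or treat termination probabilities under bounded nondeterminism \cite{ms}. There is also a specific obstacle. An assertion of $\DOL$ distinguishes only finitely many events, so it cannot in general express a weakest precondition or a strongest postcondition, as Cook's method \cite{cook} requires.

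This paper strengthens the soundness theorem to an equivalence
\[
\vdash\triple\varphi C\psi\qquad\Longleftrightarrow\qquad\vDash\triple\varphi C\psi
\]
for a revised set of rules. The programs, assertions, and semantics of \cite{dol} are unchanged. There are four contributions.

\begin{enumerate}[leftmargin=1.75em]
\item\textsf{\emph{Catalysts for Loops.}} We give a loop rule with one triple as its premise and no variant. With this rule and the axiom $\triple\varphi C\top$, every valid triple over a finite state space has a finite derivation (Theorem~\ref{thm:finite}). The derivation is exact, whether or not the program terminates.

\item\textsf{\emph{Relative Completeness.}} After adding a rule for case analysis on states and a rule for limits, every valid triple is derivable (Theorem~\ref{thm:main}). Using logical variables, the derivation has a number of lines linear in the program, and each line is justified by a sentence of first-order arithmetic.

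\item\textsf{\emph{Unbounded Nondeterminism.}} We extend soundness and completeness to programs in which the adversary can choose any natural number (Theorem~\ref{thm:star}). Such programs are outside the scope of both \cite{dol} and \cite{ms}.

\item\textsf{\emph{Necessity of the New Rules.}} Each of the four additions is needed, so $\DOL$ itself is incomplete (Theorem~\ref{thm:need}). Moreover, no better loop rule could remove the need for limits, or for assertions of unbounded size.
\end{enumerate}

Section~\ref{sec:overview} explains the ideas on an example. Section~\ref{sec:sem} fixes the semantics and Section~\ref{sec:logic} presents the logic. The completeness theorems are in Section~\ref{sec:complete}, followed by a case study in Section~\ref{sec:case}. Sections~\ref{sec:related} and~\ref{sec:concl} discuss related work and conclude. The appendix contains all deferred proofs.

\section{An Overview of Catalytic Reasoning}\label{sec:overview}

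\subsection{Where Invariants Fall Short}

A gambler starts with one coin and makes fair bets until she has none or three. The following triple is valid.
\begin{equation}\label{eq:ruin}
\triple{\sure{x=1}}{\whl{0<x<3}{(x:=x-1\oplus_{\frac12}x:=x+1)}}{\sure{x=0}\oplus_{\frac23}\sure{x=3}}
\end{equation}
The loop rules of $\DOL$ require the mass that exits in \emph{each} iteration to satisfy the postcondition by itself. Here, odd iterations exit at $0$ and even iterations exit at $3$. The right proportion appears only when different iterations are pooled.

\subsection{Pooling Iterations with a Catalyst}

Imagine that new gamblers arrive at a steady rate. Those already playing are described by $\vartheta\triangleq\sure{x=1}\oplus_{\frac13}\sure{x=2}$. Mix them equally with newcomers and run one iteration. As vectors indexed by $x=0,\dots,3$, we get
\[
\tfrac12(0,1,0,0)+\tfrac12(0,\tfrac13,\tfrac23,0)
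\quad\longmapsto\quad
(\tfrac13,\tfrac16,\tfrac13,\tfrac16)=\tfrac12(\tfrac23,0,0,\tfrac13)+\tfrac12(0,\tfrac13,\tfrac23,0).
\]
So one iteration turns $\varphi\oplus_{\frac12}\vartheta$ into $\psi\oplus_{\frac12}\vartheta$, where $\varphi$ and $\psi$ are the pre- and postcondition of \eqref{eq:ruin}. Our rule cancels $\vartheta$ and concludes \eqref{eq:ruin}.

Without nondeterminism, $\vartheta$ essentially records expected numbers of visits, as in the invariants of \cite{sph,haase}. An adversary complicates matters, since it can hold mass back and release it all at once. The catalyst must then be a set of distributions with enough finished mass in reserve to absorb these fluctuations.

\subsection{From Finite to Infinite State Spaces}

With infinitely many states, the distribution between two commands may have no adequate finite description. We therefore prove the postcondition up to an error $\varepsilon$, using assertions that grow as $\varepsilon$ shrinks. Treating $\varepsilon$ as a logical variable keeps the proof finite.

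\section{Denotational Semantics}\label{sec:sem}

We use the language of \cite{dol}:
\[
C::=\skp\mid x:=e\mid C_1;C_2\mid C_1\nd C_2\mid C_1\oplus_eC_2\mid\iftf e{C_1}{C_2}\mid\whl eC.
\]
An \emph{extended} program may also use $x:=\star$, in which the adversary chooses a natural number. The countable set $\Sigma$ of states consists of the maps from a finite set of variables to Booleans and rationals. Expressions are total and computable, and probabilities are truncated to $[0,1]$.

We identify a distribution on $\Sigma\cup\{\bot\}$ with its restriction to $\Sigma$. Thus $\D$ is the set of $\mu\colon\Sigma\to[0,1]$ of mass $|\mu|\le1$, ordered pointwise. We write $\delta_\sigma$ for a point mass, $\mu|_A$ for a restriction, and $\mu(f)\triangleq\sum_\sigma\mu(\sigma)f(\sigma)$. The letters $f$ and $g$ range over functions $\Sigma\to[0,1]$, and $[e]$ is the indicator of $e$.

For $F\colon\Sigma\to2^\D$ and $X\subseteq\D$, let
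\[
F^\dagger(X)\triangleq\Big\{\textstyle\sum_{\sigma\in\mathrm{supp}(\mu)}\mu(\sigma)\nu_\sigma+(1-|\mu|)\xi\ \Big|\ \mu\in X,\ \nu_\sigma\in F(\sigma),\ \xi\in\D\Big\}.
\]
Writing $X\oplus_pY\triangleq\{p\mu+(1-p)\nu\mid\mu\in X,\nu\in Y\}$, the semantics is
\begin{align*}
\de\skp(\sigma)&\triangleq\{\delta_\sigma\}&
\de{C_1\oplus_eC_2}(\sigma)&\triangleq\de{C_1}(\sigma)\oplus_{\de e(\sigma)}\de{C_2}(\sigma)\\
\de{x:=e}(\sigma)&\triangleq\{\delta_{\sigma[x:=\de e(\sigma)]}\}&
\de{C_1\nd C_2}(\sigma)&\triangleq\textstyle\bigcup_{p\in[0,1]}\de{C_1}(\sigma)\oplus_p\de{C_2}(\sigma)\\
\de{C_1;C_2}(\sigma)&\triangleq\de{C_2}^\dagger(\de{C_1}(\sigma)).
\end{align*}
A conditional selects a branch by its guard. The set $\de{x:=\star}(\sigma)$ contains all distributions of mass one on $\{\sigma[x:=k]\mid k\in\mathbb N\}$. Finally, $\de{\whl eC}$ is the largest $F$, under pointwise inclusion, such that $F(\sigma)=F^\dagger(\de C(\sigma))$ where $e$ holds and $F(\sigma)=\{\delta_\sigma\}$ elsewhere. It exists by the Knaster--Tarski theorem. Without $\star$, it is the fixed point obtained in \cite[\S3.3]{dol} by intersecting the iterates that start from $\D$.

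Our proofs use the \emph{weakest pre-expectation} $\wpre(C,f)(\sigma)\triangleq\inf\{\nu(f)\mid\nu\in\de C(\sigma)\}$, which obeys the familiar equations \cite{mm}.

\begin{lemma}\label{lem:wp}
For all extended programs, $\de C(\sigma)$ is nonempty, and
\begin{align*}
\wpre(C_1;C_2,f)&=\wpre(C_1,\wpre(C_2,f)),\\
\wpre(C_1\oplus_eC_2,f)&=\de e\cdot\wpre(C_1,f)+(1-\de e)\cdot\wpre(C_2,f),\\
\wpre(C_1\nd C_2,f)&=\min(\wpre(C_1,f),\wpre(C_2,f)).
\end{align*}
Moreover, $\wpre(\whl eC,f)$ is the least solution of $v=[e]\cdot\wpre(C,v)+[\lnot e]\cdot f$.
\end{lemma}

Whenever a loop $W=\whl eC$ is under discussion, we write $S\triangleq\iftf eC\skp$ for its \emph{step}. By the lemma, $v=\wpre(W,f)$ satisfies $\wpre(S,v)=v$ and agrees with $f$ where $e$ is false. It is the eventual value of the increasing transfinite sequence
\begin{equation}\label{eq:iter}
v_0=[\lnot e]\cdot f,\qquad v_{\alpha+1}=\wpre(S,v_\alpha),\qquad v_\gamma=\sup_{\alpha<\gamma}v_\alpha\quad\text{for limit }\gamma.
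\end{equation}

\section{Completing Demonic Outcome Logic}\label{sec:logic}

\subsection{Outcome Assertions}

Assertions have the syntax
\[
\varphi::=\top\mid\bot\mid\varphi\land\psi\mid\varphi\oplus_p\psi\mid\varphi\nd\psi\mid\sure P.
\]
An \emph{atom} $P$ denotes a set of states, and we identify it with that set. Atoms include guards and equations, and are closed under Boolean operations and substitution. In particular, each state $\sigma$ is described by an atom, which we also write $\sigma$.

We have $\mu\vDash\sure P$ iff $\mu(P)=1$. We have $\mu\vDash\varphi\oplus_p\psi$ iff $\mu=p\mu_1+(1-p)\mu_2$ for some $\mu_1\vDash\varphi$ and $\mu_2\vDash\psi$, and $\mu\vDash\varphi\nd\psi$ iff this holds for some $p\in[0,1]$. The remaining connectives are classical.

For finitely many weights $a_i\ge0$ with sum at most $1$, the notation $\bigoplus_ia_i\cdot\varphi_i$ abbreviates nested uses of $\oplus$. Terms of weight zero are omitted, and any missing weight is given to $\top$.

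The \emph{cells} of a finite set of atoms are the nonempty classes $A_1,\dots,A_k$ of the partition of $\Sigma$ that they generate. We put $\bar\mu\triangleq(\mu(A_i))_i$, a point of $\Delta_k\triangleq\{x\in\mathbb R^k_{\ge0}\mid\sum_ix_i\le1\}$. A function $f$ is \emph{simple} if it takes finitely many values and its level sets are atoms.

\begin{lemma}[Normal Forms]\label{lem:nf}
Let $A_1,\dots,A_k$ be the cells of a finite set of atoms containing those of $\varphi$.
\begin{enumerate}
\item There is a polytope $K_\varphi$, upward closed in $\Delta_k$, such that $\mu\vDash\varphi$ iff $\bar\mu\in K_\varphi$.
\item If $\varphi$ is satisfiable and $V$ is the vertex set of $K_\varphi$, then $\varphi\Leftrightarrow\bignd_{a\in V}\bigoplus_ia_i\cdot\sure{A_i}$.
\item For simple $f_1,\dots,f_l$ and reals $q_1,\dots,q_l$, there is an assertion $\as{\vec f\ge\vec q\,}$ whose models are the $\mu$ with $\mu(f_j)\ge q_j$ for all $j$. If $\varphi$ is satisfiable, it is equivalent to such an assertion with each $q_j\ge0$ and each $f_j$ constant on cells.
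\end{enumerate}
These translations preserve rationality. On rational data they are computable from the list of cells.
\end{lemma}

\subsection{Semantics of Triples}

As in \cite{dol}, $\vDash\triple\varphi C\psi$ means that whenever $\mu\vDash\varphi$, every element of $\de C^\dagger(\{\mu'\mid\mu'\ge\mu\})$ satisfies $\psi$. Let $m_\varphi(f)\triangleq\inf\{\mu(f)\mid\mu\vDash\varphi\}$, with $\inf\emptyset=\infty$. For satisfiable assertions,
\begin{equation}\label{eq:m}
m_{\varphi\oplus_p\psi}=p\,m_\varphi+(1-p)\,m_\psi,\qquad m_{\varphi\nd\psi}=\min(m_\varphi,m_\psi),\qquad m_{\sure P}(f)=\inf_{P}f,\qquad m_\top=0.
\end{equation}

\begin{lemma}\label{lem:dual}
$\vDash\triple\varphi C\psi$ iff $m_\varphi(\wpre(C,f))\ge m_\psi(f)$ for all $f$. In particular, $\varphi\Rightarrow\psi$ iff $m_\varphi\ge m_\psi$.
\end{lemma}
\begin{proof}
The number $m_\varphi(\wpre(C,f))$ is the infimum of $\nu(f)$ over all outputs $\nu$ from models of $\varphi$. This gives the forward direction. Conversely, if there is an output $\nu$, then the inequality makes $\psi$ satisfiable. Writing $\psi$ as $\as{\vec f\ge\vec q\,}$, we get $\nu(f_j)\ge m_\psi(f_j)\ge q_j$. For the last claim, take $C=\skp$.
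\end{proof}

\subsection{Inference Rules}

\begin{figure}[t]\small
\noindent\textit{\sffamily Base Rules, from \cite{dol}}
\begin{mathpar}
\inferrule{ }{\triple\varphi\skp\varphi}\ \rn{Skip}
\and
\inferrule{ }{\triple{\varphi[e/x]}{x:=e}\varphi}\ \rn{Assign}
\and
\inferrule{\triple\varphi{C_1}\vartheta\\\triple\vartheta{C_2}\psi}{\triple\varphi{C_1;C_2}\psi}\ \rn{Seq}
\and
\inferrule{\varphi\Rightarrow\sure{e=p}\\\triple\varphi{C_i}{\psi_i}\ \ (i=1,2)}{\triple\varphi{C_1\oplus_eC_2}{\psi_1\oplus_p\psi_2}}\ \rn{Prob}
\and
\inferrule{\triple{\sure P}{C_i}{\psi_i}\ \ (i=1,2)}{\triple{\sure P}{C_1\nd C_2}{\psi_1\nd\psi_2}}\ \rn{Nondet}
\and
\inferrule{\varphi\Rightarrow\sure e\\\triple\varphi{C_1}\psi}{\triple\varphi{\iftf e{C_1}{C_2}}\psi}\ \rn{If1}
\and
\inferrule{\varphi\Rightarrow\sure{\lnot e}\\\triple\varphi{C_2}\psi}{\triple\varphi{\iftf e{C_1}{C_2}}\psi}\ \rn{If2}
\and
\inferrule{\triple{\varphi_i}C{\psi_i}\ \ (i=1,2)}{\triple{\varphi_1\oplus_p\varphi_2}C{\psi_1\oplus_p\psi_2}}\ \rn{Prob Split}
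\and
\inferrule{\triple{\varphi_i}C{\psi_i}\ \ (i=1,2)}{\triple{\varphi_1\nd\varphi_2}C{\psi_1\nd\psi_2}}\ \rn{ND Split}
\and
\inferrule{\varphi'\Rightarrow\varphi\\\triple\varphi C\psi\\\psi\Rightarrow\psi'}{\triple{\varphi'}C{\psi'}}\ \rn{Consequence}
\end{mathpar}
\noindent\textit{\sffamily Additional Rules}
\begin{mathpar}
\inferrule{\triple{\varphi\oplus_p\vartheta}{\iftf eC\skp}{\psi\oplus_p\vartheta}\\p>0\\\vartheta\text{ satisfiable}\\\psi\text{ exits }e}{\triple\varphi{\whl eC}\psi}\ \rn{Catalyst}
\and
\inferrule{ }{\triple\varphi C\top}\ \rn{Top}
\and
\inferrule{\forall\sigma\in P.\ \triple{\sure\sigma}C\psi}{\triple{\sure P}C\psi}\ \rn{Case}
\and
\inferrule{\forall\varepsilon\in\mathbb Q\cap(0,1).\ \triple\varphi C{\psi\oplus_{1-\varepsilon}\top}}{\triple\varphi C\psi}\ \rn{Limit}
\end{mathpar}
\caption{The system $\DOL^+$.}\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} defines the system $\DOL^+$, whose upper half we call $\Base$. We say that $\psi$ \emph{exits} $e$ if $P$ implies $\lnot e$ for every $\sure P$ occurring in $\psi$. Such a $\psi$ may contain $\top$, which leaves room for divergence. The original system $\DOL$ consists of $\Base$, the rule of \rn{Constancy}, and the loop rules \rn{Zero-One}, \rn{Bounded Variant}, \rn{Bounded Rank}, and \rn{Progressing Rank}.

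A derivation is a well-founded tree of rule instances. We use the two splitting rules in their $n$-ary forms, which follow by iteration, with \rn{Top} covering any missing weight.

\begin{theorem}[Soundness]\label{thm:sound}
Every rule of $\DOL^+$ preserves validity, for all extended programs.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:dual}, and may assume that the precondition of the conclusion is satisfiable.

For \rn{Catalyst}, the premise makes $\psi$ satisfiable too. Let $v=\wpre(W,f)$. Since $\wpre(S,v)=v$, the premise and \eqref{eq:m} give
\[
p\,m_\varphi(v)+(1-p)\,m_\vartheta(v)\ \ge\ p\,m_\psi(v)+(1-p)\,m_\vartheta(v).
\]
All terms are finite, so $m_\varphi(v)\ge m_\psi(v)$. As $\psi$ exits $e$, induction on $\psi$ shows that $\nu\vDash\psi$ implies $\nu|_{\lnot e}\vDash\psi$. Hence $\nu(v)\ge\nu|_{\lnot e}(f)\ge m_\psi(f)$ for every $\nu\vDash\psi$, and so $m_\varphi(v)\ge m_\psi(f)$.

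The rule \rn{Assign} is sound because pushing a distribution through an assignment is linear, and therefore sends models of $\varphi[e/x]$ to models of $\varphi$. For \rn{Limit}, use $m_{\psi\oplus_{1-\varepsilon}\top}=(1-\varepsilon)m_\psi$. The remaining rules are immediate from Lemma~\ref{lem:wp} and \eqref{eq:m}.
\end{proof}

\subsubsection*{Logical Variables}
Like \rn{Bounded Rank} in \cite{dol}, the rules \rn{Case} and \rn{Limit} have a universally quantified premise. In practice it is proved once, with a logical variable as a parameter. The next definition makes such finite proofs precise. Let $\mathcal L$ be first- or second-order arithmetic. We code states by numbers and regard atoms as formulas of $\mathcal L$.

\begin{definition}[Schematic Derivations]
A \emph{scheme} is an $\mathcal L$-definable set of triples about one program, with rational probabilities, whose atoms are Boolean combinations of numerical instances of finitely many formulas. A \emph{schematic derivation} is a finite list of schemes, called \emph{lines}, each labelled with a rule. Every triple on a line must follow by that rule from triples on earlier lines.
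\end{definition}

The correctness of a line is one sentence of $\mathcal L$, computable from the derivation. Indeed, truth is definable for the atoms that occur, and hence so is the list of cells of any finitely many of them. Given that list, Lemma~\ref{lem:nf} reduces implication and satisfiability to rational linear programming. So schematic derivations are finite proofs relative to the true sentences of $\mathcal L$, in the sense of Cook \cite{cook}.

\section{Completeness}\label{sec:complete}

\subsection{Loop-Free and Finite-State Programs}

We begin with two cases that need neither limits nor logical variables.

\begin{theorem}\label{thm:loopfree}
Let $C$ be a loop-free program whose probability expressions each take finitely many values. Every valid triple about $C$ has a finite derivation from $\Base$ and \rn{Top}.
\end{theorem}

\begin{theorem}[Finite-State Completeness]\label{thm:finite}
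Suppose that the variables range over finite sets, so that $\Sigma$ is finite. Every valid triple has a finite derivation from $\Base$, \rn{Top}, and \rn{Catalyst}.
\end{theorem}

The proofs are in Appendix~\ref{app:finite}. The catalyst for Theorem~\ref{thm:finite} is a large stock of mass, of which only a bounded amount is still running. After a step, we must withdraw one unit satisfying $\psi$ without spoiling the stock. When the stock is large, the constraints of $\psi$ that are nearly tight for it are all exactly tight at some model of $\psi$. That model is the unit to withdraw.

\subsection{Arbitrary Programs}

\begin{theorem}[Relative Completeness]\label{thm:main}
For every program $C$ and all assertions $\varphi,\psi$,
\[
\vdash_{\DOL^+}\triple\varphi C\psi\qquad\Longleftrightarrow\qquad\vDash\triple\varphi C\psi.
\]
A valid triple with rational probabilities and arithmetical atoms has a schematic derivation over first-order arithmetic with $O(|C|)$ lines.
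\end{theorem}

The proof, in Appendix~\ref{app:main}, applies \rn{Limit} once, at the root. It needs no expressiveness hypothesis, since it uses only Boolean combinations of guards, equations, and the atoms of $\varphi$ and $\psi$.

\subsection{Unbounded Nondeterminism}

For extended programs, the sequence \eqref{eq:iter} need not stabilize at $\omega$. Following Apt and Plotkin \cite{ap}, we use well-founded orders. The system $\DOL^\star$ is $\DOL^+$ with \rn{Catalyst} replaced by two rules:
\begin{mathpar}
\inferrule{ }{\triple{\sure{\forall k\in\mathbb N.\,P[k/x]}}{x:=\star}{\sure P}}\ \rn{Havoc}
\and
\inferrule{\forall a\in I.\ \triple{\varphi_a}{\iftf eC\skp}{\chi_a}}{\triple{\varphi_{a_0}}{\whl eC}\psi}\ \rn{Descent}
\end{mathpar}
In \rn{Descent}, $(I,\prec)$ is well founded, $a_0\in I$, and $\psi$ exits $e$. In addition, each model of $\chi_a$ must satisfy either $\psi$ or some $\varphi_b$ with $b\prec a$. This is a side condition, so no disjunction enters the assertion language. A line labelled \rn{Descent} comes with formulas defining the order and the two families.

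\begin{theorem}\label{thm:star}
Let atoms be formulas of second-order arithmetic, and let probabilities be rational. A triple about an extended program $C$ is derivable in $\DOL^\star$ iff it is valid. In that case it has a schematic derivation over second-order arithmetic with $O(|C|)$ lines.
\end{theorem}

The proof is in Appendix~\ref{app:star}. First-order arithmetic cannot suffice here. The triples having finite proofs relative to its true sentences form a hyperarithmetical set, whereas termination with $x:=\star$ is already $\Pi^1_1$-complete \cite{ap}.

\subsection{Necessity of the New Rules}

The most attractive statement would be Theorem~\ref{thm:finite} without the finiteness assumption, perhaps with a better loop rule. That statement is false. Consider the following triples.
\begin{gather}
\triple{\sure{x=1\land y=1}}{\big(\whl{y=1}{(y:=0\oplus_{\frac12}x:=x/2)}\big);\,(x:=1\oplus_xx:=0)}{\sure{x=1}\oplus_{\frac23}\top}\label{eq:geo}\\
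\triple{\sure{\tfrac12\le x\le1}}{y:=1\oplus_xy:=0}{\sure{y=1}\oplus_{\frac12}\top}\label{eq:bias}\\
\triple\top{\skp\nd\skp}\top\label{eq:top}
\end{gather}
All are valid, the first because $\sum_{k\ge0}2^{-k-1}2^{-k}=\frac23$.

\begin{theorem}\label{thm:need}
Allow all the rules of $\DOL$ and of $\DOL^+$.
\begin{enumerate}
\item Every derivation of \eqref{eq:ruin} uses \rn{Catalyst}.
\item Every derivation of \eqref{eq:geo} uses \rn{Limit}, and contains assertions with arbitrarily many atoms. This remains true after adding any sound rules whose conclusions are not about sequential compositions.
\item Every derivation of \eqref{eq:bias} uses \rn{Case}.
\item Every derivation of \eqref{eq:top} uses \rn{Top}.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:need}.

\section{Case Study: A Demonic Walk That May Diverge}\label{sec:case}

Fix a rational $0<a\le\frac12$, put $s\triangleq a/(1-a)$, and consider
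\[
W\triangleq\whl{x>0}{\big(x:=x-1\oplus_a(x:=x+1\nd\skp)\big)}.
\]
We derive $\triple{\sure{x=1}}W{\sure{x=0}\oplus_s\top}$. For $a=\frac12$, this is almost sure termination of the demonically fair walk, for which \cite{dol} uses \rn{Progressing Rank}. For $a<\frac12$ the walk may diverge, so the rules of \cite{dol}, which establish almost sure termination, do not apply.

Let $P_k$ be the atom $x\in\{0,\dots,k\}$. For $k\ge1$, loop-free reasoning gives
\begin{equation}\label{eq:walkstep}
\triple{\sure{P_k}}S{\sure{P_{k-1}}\oplus_a\sure{P_{k+1}}}.
\end{equation}
Fix $M\ge3$. Let $h_n\triangleq\sum_{i<n}s^i$ and $w_k\triangleq h_{M-k}/((1-a)h_M)$. Then $w_M=0$, and
\[
w_1=1+aw_2,\qquad w_k=(1-a)w_{k-1}+aw_{k+1}\quad(1<k<M),\qquad aw_1=1-1/h_M.
\]
With $T\triangleq\sum_{k=1}^{M-1}w_k>1$, define
\[
\vartheta\triangleq\bigoplus_{k=1}^{M-1}\frac{w_k-[k=1]}{T-1}\cdot\sure{P_k},\qquad\psi_M\triangleq\sure{x=0}\oplus_{1-1/h_M}\top.
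\]
The assertion $\sure{P_1}\oplus_{1/T}\vartheta$ gives weight $w_k/T$ to $\sure{P_k}$. Apply \rn{Prob Split} to \eqref{eq:walkstep}, collect terms using the identities above, and weaken $\sure{P_M}$ to $\top$. The result is
\[
\triple{\sure{P_1}\oplus_{1/T}\vartheta}S{\psi_M\oplus_{1/T}\vartheta}.
\]
So \rn{Catalyst} gives $\triple{\sure{P_1}}W{\psi_M}$. Since $1-1/h_M\to s$, we finish with \rn{Consequence} and \rn{Limit}.

\section{Related Work}\label{sec:related}

\subsubsection*{Program Logics}
The semantics without $\star$, the assertions, and the base rules are those of \cite{dol}. Later logics in that line treat concurrency \cite{pcol} and oblivious adversaries \cite{opol}. We know of no completeness theorem for either.

For purely probabilistic programs, den Hartog and de Vink \cite{hartog} proved completeness of a loop-free fragment. Ellora \cite{ellora} and Outcome Logic \cite{ol} have completeness theorems that rely on very expressive assertions. Batz et al.\ \cite{batz} gave an expressive syntax for expectations, and Sun et al.\ \cite{sun} gave a relatively complete logic with loops based on weakest preconditions. Our theorems cover randomization together with nondeterminism, using assertions too weak to express those preconditions.

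\subsubsection*{Termination and Pre-Expectations}
The duality in Lemma~\ref{lem:dual} is in essence that of McIver and Morgan \cite{mm}. They also showed that their variant rule is complete for almost sure termination over finite state spaces. Theorem~\ref{thm:finite} is a counterpart for all outcome specifications.

The closest completeness result with both effects is due to Majumdar and Sathiyanarayana \cite{ms}. They give rules for almost sure termination and for bounds on termination probabilities, complete relative to arithmetic, for control flow graphs with bounded nondeterminism. Their lower bounds correspond to our postconditions $\sure{\mathsf{true}}\oplus_p\top$. Lemma~\ref{lem:approx} is a version of their unrolling lemma. Proving a bound up to every $\varepsilon$ also appears in their work and in reasoning with error credits \cite{eris}.

Verscht et al.\ \cite{verscht} study pre-expectations with several objectives. K\"orner et al.\ \cite{korner} develop weakest pre-expectation reasoning with countable nondeterminism. Theorem~\ref{thm:star} is a probabilistic analogue of the completeness theorem of Apt and Plotkin \cite{ap}.

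\subsubsection*{Occupation Measures and Cancellation}
Invariants that count expected visits go back to Sharir, Pnueli, and Hart \cite{sph}, and were recently developed by Haase et al.\ \cite{haase}. They are the closest relatives of \rn{Catalyst}, which replaces the single measure by a convex set in order to withstand an adversary. Zilken et al.\ \cite{zilken} use inductive sets of distributions as loop invariants. Soundness of \rn{Catalyst} is an instance of R\aa dstr\"om's cancellation law for convex sets \cite{radstrom}. The name comes from entanglement theory, and the telescoping catalyst in Appendix~\ref{app:main} is modelled on a construction of Duan et al.\ \cite{duan}.

\section{Conclusion}\label{sec:concl}

Demonic Outcome Logic can be made complete without changing its assertions. One loop rule and a trivial axiom suffice for finite state spaces. Case analysis and limits are necessary and sufficient additions in general, and well-founded descent handles unbounded nondeterminism.

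Our bounds count lines and say nothing about the size of assertions, which can be large. The derivations that witness Theorem~\ref{thm:main} are built from unrollings, and are less informative than the proof in Section~\ref{sec:case}. Finding small catalysts automatically is a natural next step, as are extensions to continuous sampling and concurrency.

\appendix

\section{Semantics and Assertions}

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
We use induction on the program. If $F$ has nonempty values, then choosing nearly optimal $\nu_\sigma$ and $\xi=0$ shows that
\[
\inf_{\nu\in F^\dagger(X)}\nu(f)=\inf_{\mu\in X}\mu(g),\qquad\text{where }g(\sigma)=\inf_{\nu\in F(\sigma)}\nu(f).
\]
This settles sequencing, and the other loop-free constructs are immediate.

For a loop we use the standard argument from dynamic programming \cite{strauch}. Let $v$ be the least solution and let $\varepsilon>0$. For each $n\ge1$ and each $\sigma$ satisfying $e$, choose $\kappa_n(\sigma)\in\de C(\sigma)$ with $\kappa_n(\sigma)(v)\le v(\sigma)+\varepsilon2^{-n}$. Run the chain that starts at $\sigma$ and moves by $\kappa_n,\kappa_{n+1},\dots$ until $e$ fails. Let $\nu_n(\sigma)\in\D$ be the distribution of the state where it stops.

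Then $\nu_n(\sigma)=\sum_\tau\kappa_n(\sigma)(\tau)\,\nu_{n+1}(\tau)$ where $e$ holds, and $\nu_n(\sigma)=\delta_\sigma$ elsewhere. So $\sigma\mapsto\{\nu_n(\sigma)\mid n\ge1\}$ is a post-fixed point, and it is contained in $\de W$. In particular, $\de W(\sigma)$ is nonempty.

By induction on $k$, the runs that stop within $k$ moves contribute at most $v(\sigma)+\varepsilon2^{1-n}$ to $\nu_n(\sigma)(f)$. Hence $\wpre(W,f)\le v+\varepsilon$. Conversely, the fixed point equation for $\de W$ makes $\wpre(W,f)$ a solution, so $\wpre(W,f)\ge v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
(1) We use induction on $\varphi$. The cases $\top$, $\bot$, and $\land$ are clear, and $K_{\sure P}$ is the face $\sum_{A_i\subseteq P}x_i=1$.

We claim that $K_{\varphi\oplus_p\psi}=pK_\varphi+(1-p)K_\psi$ works. Every model has its image in this set. Conversely, suppose that $\bar\mu=py+(1-p)z$ with $y\in K_\varphi$ and $z\in K_\psi$. Let $\mu_i$ be $\mu$ conditioned on $A_i$, or any distribution of mass one on $A_i$ if $\mu(A_i)=0$. Then $\sum_iy_i\mu_i$ and $\sum_iz_i\mu_i$ witness $\mu\vDash\varphi\oplus_p\psi$.

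For upward closure, let $x=py+(1-p)z$ and $x\le x'\in\Delta_k$ with $x\ne x'$. Put $d=(x'-x)/(1-|x|)$. The points $y+(1-|y|)d$ and $z+(1-|z|)d$ lie in $\Delta_k$, above $y$ and $z$, and combine to $x'$.

Finally, $K_{\varphi\nd\psi}$ is the union of these sets over $p$. It is the convex hull of $K_\varphi\cup K_\psi$ if both are nonempty, and is empty otherwise.

(2) The polytope of $\bigoplus_ia_i\cdot\sure{A_i}$ is $\{x\in\Delta_k\mid x\ge a\}$. For $a\in V$, it contains $a$ and lies in $K_\varphi$. So the convex hull of these polytopes is $K_\varphi$.

(3) Over the cells of the level sets of $\vec f$, the inequalities define an upward closed polytope. Use the formula in (2), or $\bot$ if the polytope is empty. Conversely, $K_\varphi$ is the intersection of $\Delta_k$ with the polyhedron $K_\varphi+\mathbb R^k_{\ge0}$. If this polyhedron is nonempty, each of its defining inequalities $c\cdot x\ge q$ has $c\ge0$. Rescale so that $c\in[0,1]^k$, and replace a negative $q$ by $0$.

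All the steps are standard effective operations on rational polyhedra.
\end{proof}

\section{Exact Completeness}\label{app:finite}

Throughout the completeness proofs we may assume that the precondition is satisfiable, and hence that the postcondition is too. Indeed, $\triple\bot C\bot$ is derivable by induction on $C$, taking $P=\mathsf{false}$ in \rn{Nondet} and $\vartheta=\top$ in \rn{Catalyst}. When \rn{Case} is available, it also follows directly from that rule.

\subsection{Loop-Free Programs}

\begin{proof}[Proof of Theorem~\ref{thm:loopfree}]
By Lemma~\ref{lem:wp}, these programs send simple $f$ to simple $\wpre(C,f)$. We use induction on $C$. Write $\psi$ as $\as{\vec f\ge\vec q\,}$. Choose cells $A_i$ that refine the atoms of $\varphi$ and on which the following are constant: the outermost guard or probability of $C$, if any; each $\wpre(C,f_j)$; and each $\wpre(C',f_j)$ for an immediate subprogram $C'$. Let $r_{ij}$ be the value of $\wpre(C,f_j)$ on $A_i$.

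It suffices to derive $\triple{\sure{A_i}}C{\as{\vec f\ge\vec r_i}}$ for each $i$. Lemma~\ref{lem:nf}(2) and the splitting rules then give
\[
\triple\varphi C{\textstyle\bignd_{a\in V}\bigoplus_ia_i\cdot\as{\vec f\ge\vec r_i}}.
\]
Validity gives $\sum_ia_ir_{ij}\ge q_j$ for all $a\in V$, so this postcondition implies $\psi$.

For $\skp$ and assignments, use the axiom with postcondition $\sure{\vec f=\vec r_i}$, followed by \rn{Consequence}. In the remaining cases, the premises described below are valid, so the induction hypothesis derives them.
\begin{itemize}
\item For $C_1;C_2$, use \rn{Seq} with the intermediate assertion $\as{\wpre(C_2,\vec f)\ge\vec r_i}$.
\item For $C_1\oplus_eC_2$, use \rn{Prob}. The postcondition for $C_b$ bounds $\vec f$ from below by the value of $\wpre(C_b,\vec f)$ on $A_i$.
\item For a conditional or a nondeterministic choice, use the postcondition $\as{\vec f\ge\vec r_i}$ for the relevant branches. In the latter case, finish by idempotence of $\nd$.\qedhere
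\end{itemize}
\end{proof}

\subsection{Finitely Generated Assertions}

A \emph{generating set} $G$ is a finite nonempty set of finitely supported elements of $\D$. Put
\[
\as G\triangleq\textstyle\bignd_{\nu\in G}\bigoplus_\tau\nu(\tau)\cdot\sure\tau,\qquad\text{so that}\qquad m_{\as G}(f)=\min_{\nu\in G}\nu(f).
\]
By Lemma~\ref{lem:dual}, $\as G\Rightarrow\psi$ iff every element of $G$ satisfies $\psi$. For a family $H$ of generating sets indexed by states, let
\[
G\rhd H\triangleq\{\textstyle\sum_\tau\nu(\tau)\xi_\tau\mid\nu\in G,\ \xi_\tau\in H(\tau)\}.
\]

\begin{lemma}\label{lem:lift}
From the triples $\triple{\sure\tau}C{\as{H(\tau)}}$, one can derive $\triple{\as G}C{\as{G\rhd H}}$.
\end{lemma}
\begin{proof}
The splitting rules give the postcondition $\bignd_{\nu\in G}\bigoplus_\tau\nu(\tau)\cdot\as{H(\tau)}$. By \eqref{eq:m}, it has the same function $m$ as $\as{G\rhd H}$, so the two are equivalent.
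\end{proof}

We assign generating sets $G(C,\sigma)$ to programs and states. For $\skp$ and assignments, $G(C,\sigma)=\de C(\sigma)$. A conditional takes the set of the selected branch. Further,
\begin{equation}\label{eq:G}
\begin{aligned}
G(C_1;C_2,\sigma)&=G(C_1,\sigma)\rhd G(C_2,-),\\
G(C_1\nd C_2,\sigma)&=G(C_1,\sigma)\cup G(C_2,\sigma),\\
G(C_1\oplus_eC_2,\sigma)&=G(C_1,\sigma)\oplus_{\de e(\sigma)}G(C_2,\sigma).
\end{aligned}
\end{equation}
Loops will be treated separately. Consider two properties of a program $C$:
\begin{itemize}
\item[(D)] $\triple{\sure\sigma}C{\as{G(C,\sigma)}}$ is derivable for all $\sigma$.
\item[(E)] $\wpre(C,f)(\sigma)=\min_{\nu\in G(C,\sigma)}\nu(f)$ for all $\sigma$ and $f$.
\end{itemize}
Both hold for $\skp$ and assignments, and each is preserved by the other loop-free constructs. For (D), apply the rule for the construct, together with Lemma~\ref{lem:lift} in the case of \rn{Seq}, and then \rn{Consequence}. For (E), apply Lemma~\ref{lem:wp}.

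\subsection{Catalysts for Finite-State Loops}

\begin{lemma}\label{lem:face}
Let $X\subseteq\mathbb R^k$ be compact and let $L$ be a finite set of affine functions. There is a $\delta>0$ with the following property. If $x\in X$ and $\ell(x)\ge-\delta$ for all $\ell\in L$, then some $y\in X$ has $\ell(y)\ge0$ for all $\ell\in L$, and $\ell(y)=0$ whenever $\ell(x)\le\delta$.
\end{lemma}
\begin{proof}
Otherwise, take a counterexample $x_n$ for each $\delta=1/n$. Pass to a convergent subsequence along which the set $\{\ell\mid\ell(x_n)\le1/n\}$ is constant. Its limit is a suitable $y$ for every member of the subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We extend $G$ to loops so that (D) and (E) hold for all programs. This suffices. Taking the states as cells, $\varphi\Leftrightarrow\as{G_0}$ for some $G_0$. Lemma~\ref{lem:lift} derives the postcondition $\as{G_0\rhd G(C,-)}$, which implies $\psi$ by (E) and Lemma~\ref{lem:dual}.

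Let $W=\whl eC$, and assume (D) and (E) for $C$, and hence for $S$.

\smallskip\noindent\emph{The generating set.}
A \emph{policy} $\pi$ selects an element of $G(C,\tau)$ for each $\tau$ satisfying $e$. Let $\nu_\pi(\sigma)\in\D$ be the distribution of the first state that fails $e$, in the chain that follows $\pi$ from $\sigma$. Let $G(W,\sigma)$ consist of the finitely many $\nu_\pi(\sigma)$.

To check (E), let $v=\wpre(W,f)$. For any $\pi$, the function $u(\sigma)=\nu_\pi(\sigma)(f)$ satisfies $u\ge[e]\cdot\wpre(C,u)+[\lnot e]\cdot f$, so $u\ge v$. Now let $\pi$ attain the minimum in $\wpre(C,v)$ at every state satisfying $e$. By induction on $k$, the runs that stop within $k$ moves contribute at most $v(\sigma)$ to $u(\sigma)$. So $u\le v$ for this policy.

\smallskip\noindent\emph{A contraction.}
For (D), fix $\sigma$ and let $\psi=\as{G(W,\sigma)}$, which exits $e$. Partition $\Sigma$ into the set $E$ where $e$ fails, the set $Z$ where $\wpre(W,1)=0$, and the rest $R$. If $\sigma\in Z$, then $0\in G(W,\sigma)$, so $\psi\Leftrightarrow\top$ and \rn{Top} applies. Assume that $\sigma\notin Z$.

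Let $u_n$ be the sequence \eqref{eq:iter} for $f=1$. By (E), $\wpre(S,-)$ is continuous, so $\sup_{n<\omega}u_n=\wpre(W,1)$. For $\tau\notin Z$, let $d(\tau)$ be the least $n$ with $u_n(\tau)>0$. Let $2\theta$ be the least positive entry of any element of any $G(S,\tau)$. Define $t(\tau)=1-\theta^{d(\tau)}$ outside $Z$, and $t=0$ on $Z$. Then $t=0$ on $E$ and $\frac12\le t\le1$ on $R$.

If $\tau\in R$ and $\xi\in G(S,\tau)$, then $\xi(u_{d(\tau)-1})>0$. So $\xi$ gives mass at least $2\theta$ to a state with smaller $d$, and $\xi(t)\le1-2\theta^{d(\tau)}<t(\tau)$. By finiteness, there is a $\lambda\in[0,1)$ such that
\begin{equation}\label{eq:contract}
\xi(t)\le\lambda\,t(\tau)\qquad\text{for all }\tau\notin Z\text{ and }\xi\in G(S,\tau).
\end{equation}

\smallskip\noindent\emph{The catalyst.}
Write $\psi$ as $\as{\vec f\ge\vec q\,}$ with $q_j\ge0$, and let $g_j=\wpre(W,f_j)$. Then $g_j=f_j$ on $E$, $g_j=0$ on $Z$, and $g_j(\sigma)\ge q_j$. Also $\xi(g_j)\ge g_j(\tau)$ for all $\xi\in G(S,\tau)$.

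Take $\delta$ from Lemma~\ref{lem:face}, where $X$ consists of the elements of $\D$ supported on $E$, and $L$ consists of the functions
\[
x(\tau)\quad(\tau\in E),\qquad1-|x|,\qquad x(f_j)-q_j.
\]
Let $b=\lambda/(1-\lambda)$, and choose an integer $N\ge1$ with $(N+1)\delta\ge2b+1$. Define the polytope
\[
\Theta\triangleq\{\rho\in\mathbb R_{\ge0}^\Sigma\mid\rho(Z)=0,\ \ |\rho|\le N,\ \ \rho(t)\le b,\ \ \rho(g_j)\ge Nq_j\text{ for all }j\}.
\]
It is nonempty, since it contains $N\nu$ for each $\nu\in G(W,\sigma)$. Let $p=1/(N+1)$, and let $\vartheta$ be generated by the vertices of $\Theta/N$. We derive the premise of \rn{Catalyst}.

The assertion $\sure\sigma\oplus_p\vartheta$ is generated by the distributions $p(\delta_\sigma+\rho)$, for $\rho$ a vertex of $\Theta$. Fix such a $\rho$, choose any $\xi_\tau\in G(S,\tau)$, and put
\[
\mu\triangleq\Big(\sum_\tau(\delta_\sigma+\rho)(\tau)\,\xi_\tau\Big)\Big|_{E\cup R}.
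\]
By Lemma~\ref{lem:lift} and upward closure, it is enough to show that $p\mu\vDash\psi\oplus_p\vartheta$.

\smallskip\noindent\emph{Withdrawing one unit.}
From \eqref{eq:contract} and the properties of $g_j$,
\[
|\mu|\le N+1,\qquad\mu(t)\le\lambda(1+b)=b,\qquad\mu(g_j)\ge(N+1)q_j.
\]
In particular, $\mu(R)\le2b$. So $x\triangleq p\,\mu|_E$ lies in $X$, and $x(f_j)\ge q_j-2bp\ge q_j-\delta$. Let $y$ be given by Lemma~\ref{lem:face}. Then $y\vDash\psi$. We check that $\rho'\triangleq\mu-y$ lies in $\Theta$.
\begin{itemize}
\item If $y(\tau)>0$, then $x(\tau)>\delta$, so $\mu(\tau)>1\ge y(\tau)$. Hence $\rho'\ge0$.
\item Clearly $\rho'(Z)=0$ and $\rho'(t)\le b$.
\item If $1-|x|\le\delta$, then $|y|=1$ and $|\rho'|\le N$. Otherwise, $|\rho'|\le|\mu|\le(N+1)(1-\delta)+2b\le N$.
\item If $x(f_j)\le q_j+\delta$, then $y(g_j)=q_j$ and $\rho'(g_j)\ge Nq_j$. Otherwise, $\rho'(g_j)\ge(N+1)(q_j+\delta)-1\ge Nq_j$.
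\end{itemize}
Thus $p\mu=py+(1-p)\rho'/N$ satisfies $\psi\oplus_p\vartheta$, and \rn{Catalyst} gives (D) for $W$.
\end{proof}

\section{Relative Completeness}

\subsection{Reduction to Single States}

\begin{lemma}\label{lem:reduce}
Suppose that $\triple{\sure\sigma}C{\as{\vec f\ge\vec r\,}}$ is derivable whenever $\vec f$ is simple, $\vec r$ is rational, and $r_j<\wpre(C,f_j)(\sigma)$ for all $j$. Then every valid triple about $C$ is derivable. For triples with rational probabilities, only rational-valued $\vec f$ are needed.
\end{lemma}
\begin{proof}
Let $\triple\varphi C\psi$ be valid. Write $\varphi$ as $\bignd_{a\in V}\bigoplus_ia_i\cdot\sure{A_i}$ and $\psi$ as $\as{\vec f\ge\vec q\,}$. Fix a rational $\varepsilon\in(0,1)$. We first claim that for some $\delta=2^{-n}$,
\begin{equation}\label{eq:nbhd}
\as{\vec f\ge\vec q-\delta}\ \Rightarrow\ \psi\oplus_{1-\varepsilon}\top.
\end{equation}
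Otherwise, take a counterexample $x_n$ for each $n$, in the coordinates given by the cells of $\psi$. A subsequence converges to some $y\in K_\psi$. Along it, eventually $x_n\ge(1-\varepsilon)y$. But $(1-\varepsilon)y$ lies in the upward closed polytope of $\psi\oplus_{1-\varepsilon}\top$, a contradiction. Take the least $n$ that works.

Let $c_{ij}=\inf_{A_i}\wpre(C,f_j)$, and let $r_{ij}$ be the largest integer multiple of $\delta$ strictly below $c_{ij}$. The hypothesis and \rn{Case} give $\triple{\sure{A_i}}C{\as{\vec f\ge\vec r_i}}$. The splitting rules then give
\[
\triple\varphi C{\textstyle\bignd_{a\in V}\bigoplus_ia_i\cdot\as{\vec f\ge\vec r_i}}.
\]
Validity implies $\sum_ia_ic_{ij}\ge q_j$ for $a\in V$, and so $\sum_ia_ir_{ij}\ge q_j-\delta$. By \eqref{eq:nbhd}, the postcondition implies $\psi\oplus_{1-\varepsilon}\top$. Apply \rn{Consequence} and \rn{Limit}.
\end{proof}

This proof applies a fixed sequence of rules, and all its choices can be made canonically from the numbers $c_{ij}$. So when $\wpre(C,f_j)$ is definable, it adds a bounded number of lines to a schematic derivation. The same holds when it is applied to a whole scheme of valid triples at once.

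\subsection{Bounded Nondeterminism}\label{app:main}

For $n\ge2$, define generating sets $G_n(C,\sigma)$ by the clauses \eqref{eq:G} and those preceding them, together with the following clause for loops:
\[
H_0=\{\delta_\sigma\},\qquad H_{k+1}=H_k\rhd G_n(S,-),\qquad G_n(W,\sigma)=\{\nu|_{\lnot e}\mid\nu\in H_n\}.
\]
These sets are rational, and computable from $n$ and $\sigma$. Let $\wpre_n(C,f)(\sigma)\triangleq\min_{\nu\in G_n(C,\sigma)}\nu(f)$.

\begin{lemma}\label{lem:approx}
$\wpre_n(C,f)$ is nondecreasing in $n$, with supremum $\wpre(C,f)$.
\end{lemma}
\begin{proof}
Each $\wpre_n(C,-)$ is monotone and preserves suprema of increasing sequences, since $G_n(C,\sigma)$ is finite. We use induction on $C$. Only sequencing and loops need an argument. For sequencing, monotonicity in both indices gives
\[
\sup_n\wpre_n(C_1,\wpre_n(C_2,f))=\sup_n\sup_k\wpre_n(C_1,\wpre_k(C_2,f))=\wpre(C_1,\wpre(C_2,f)).
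\]
For a loop, $u_n\triangleq\wpre_n(W,f)$ results from applying $\wpre_n(S,-)$ to $[\lnot e]\cdot f$ exactly $n$ times. Since $[\lnot e]\cdot f\le\wpre_n(S,[\lnot e]\cdot f)$, we have
\[
u_n\le\wpre_n(S,u_n)\le u_{n+1}\le\wpre(W,f).
\]
Let $u=\sup_nu_n$. As in the case of sequencing, $\wpre(S,u)=\sup_n\wpre_n(S,u_n)=u$. Also $u=f$ where $e$ fails. So $u$ solves the equation of Lemma~\ref{lem:wp}, and $u\ge\wpre(W,f)$.
\end{proof}

\begin{lemma}\label{lem:forward}
$\triple{\sure\sigma}C{\as{G_n(C,\sigma)}}$ is derivable from $\Base$, \rn{Top}, and \rn{Catalyst}.
\end{lemma}
\begin{proof}
This is property (D), so only the case of a loop remains. By induction and Lemma~\ref{lem:lift}, we have $\triple{\as{H_k}}S{\as{H_{k+1}}}$ for all $k$. Then \rn{Prob Split} gives
\[
\triple{\textstyle\bigoplus_{k=0}^{n-1}\frac1n\cdot\as{H_k}}S{\textstyle\bigoplus_{k=1}^n\frac1n\cdot\as{H_k}}.
\]
Let $\vartheta\triangleq\bigoplus_{k=1}^{n-1}\frac1{n-1}\cdot\as{H_k}$, which is satisfiable. The precondition is equivalent to $\sure\sigma\oplus_{1/n}\vartheta$, and the postcondition to $\as{H_n}\oplus_{1/n}\vartheta$. By upward closure, $\as{H_n}\Rightarrow\as{G_n(W,\sigma)}$, and the latter assertion exits $e$. Apply \rn{Consequence} and \rn{Catalyst}.
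\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Soundness is Theorem~\ref{thm:sound}. For completeness, suppose that $r_j<\wpre(C,f_j)(\sigma)$ for all $j$. By Lemma~\ref{lem:approx}, $\as{G_n(C,\sigma)}\Rightarrow\as{\vec f\ge\vec r\,}$ for some $n$. So Lemma~\ref{lem:forward} supplies the hypothesis of Lemma~\ref{lem:reduce}.

It remains to count lines. For each subprogram, the proof of Lemma~\ref{lem:forward} uses a bounded number of computable families of triples, each obtained from earlier ones by one rule. The families are indexed by states, integers, and finitely supported rational distributions. A conditional has one family for each branch. This gives $O(|C|)$ lines. By Lemma~\ref{lem:approx}, comparisons between rationals and $c_{ij}=\inf_{A_i}\sup_n\wpre_n(C,f_j)$ are first-order definable. So Lemma~\ref{lem:reduce} adds a bounded number of lines.
\end{proof}

\subsection{Unbounded Nondeterminism}\label{app:star}

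\begin{proof}[Proof of Theorem~\ref{thm:star}]
\emph{Soundness.} The axiom \rn{Havoc} is clearly valid. For \rn{Descent}, let $v=\wpre(W,f)$. The proof of Theorem~\ref{thm:sound} showed that $m_\psi(v)\ge m_\psi(f)$. The premise and $\wpre(S,v)=v$ give $m_{\varphi_a}(v)\ge m_{\chi_a}(v)$. By the side condition and well-founded induction, $m_{\varphi_a}(v)\ge m_\psi(f)$ for all $a$.

\smallskip\noindent\emph{Definability.}
Code a function $f$ by the set of pairs $(\sigma,q)$ with $q$ rational and $q<f(\sigma)$. By Lemma~\ref{lem:wp}, the relation $g=\wpre(C,f)$ is second-order definable for each $C$, since leastness of a solution can be expressed with a set quantifier.

Given a loop and $\vec f$, let $v^j_\alpha$ be the sequence \eqref{eq:iter} for $f_j$. Let $\kappa$ be the least ordinal with $\vec v_{\kappa+1}=\vec v_\kappa$. For each $\alpha<\kappa$ there are $j$, $\tau$, and a rational $q$ with $v^j_\alpha(\tau)\le q<v^j_{\alpha+1}(\tau)$. No triple $(j,\tau,q)$ serves two ordinals. Name $\alpha$ by the least code of such a triple, and give $\kappa$ one further name. In particular, $\kappa$ is countable. The order on names and the map from the name of $\alpha$ to $\vec v_\alpha$ are definable uniformly in $\vec f$, by quantifying over countable well-orders that carry a sequence satisfying \eqref{eq:iter}.

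Let $\lfloor g\rfloor_n$ denote $g$ rounded down to a multiple of $2^{-n}$. For $g$ in a definable family, the level sets of $\lfloor g\rfloor_n$ are numerical instances of one formula. Hence $\lfloor g\rfloor_n$ is simple.

\smallskip\noindent\emph{Completeness.}
We show by induction on $C$ that for every scheme of valid triples about $C$, one schematic derivation derives them all. By Lemma~\ref{lem:reduce}, it suffices to treat the triples $\triple{\sure\sigma}C{\as{\vec f\ge\vec r\,}}$ with $r_j<\wpre(C,f_j)(\sigma)$. Each choice below is made definable by taking the least code that works.
\begin{itemize}
\item For $\skp$, $x:=e$, and $x:=\star$, use the axiom with postcondition $\sure P$, where $P$ is the set of states at which $\vec f\ge\vec r$.

\item For a conditional or a nondeterministic choice, the same pre- and postcondition are valid for the relevant branches. Apply the rule for the construct, and idempotence of $\nd$ in the latter case.

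\item For $C_1\oplus_eC_2$, let $p=\de e(\sigma)$. Choose rationals $r^b_j<\wpre(C_b,f_j)(\sigma)$ with $pr^1_j+(1-p)r^2_j\ge r_j$. Apply \rn{Prob} with the postconditions $\as{\vec f\ge\vec r^{\,b}}$.

\item For $C_1;C_2$, let $g_j=\lfloor\wpre(C_2,f_j)\rfloor_n$. Then $\wpre(C_1,g_j)\ge\wpre(C_1;C_2,f_j)-2^{-n}$. So for large $n$, both premises of \rn{Seq} are valid with the intermediate assertion $\as{\vec g\ge\vec r\,}$.
\end{itemize}
For a loop, let $I$ consist of the pairs $(\alpha,n)$ with $\alpha\le\kappa$ and $n\in\mathbb N$. Let $(\beta,k)\prec(\alpha,n)$ iff $\beta<\alpha$. Put
\begin{align*}
\varphi_{\alpha,n}&\triangleq\as{\lfloor\vec v_{\alpha+1}\rfloor_n\ge\vec r+2^{-n}},&
\chi_{\alpha,n}&\triangleq\as{\lfloor\vec v_\alpha\rfloor_{n+1}\ge\vec r+2^{-n-1}},&
\psi&\triangleq\as{\vec v_0\ge\vec r\,}.
\end{align*}
Since $\vec v_0$ vanishes where $e$ holds, $\psi$ can be written so that it exits $e$. To do so, take the form in Lemma~\ref{lem:nf}(2) over cells refining $e$, and set the weights of the cells inside $e$ to zero.

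The triple $\triple{\varphi_{\alpha,n}}S{\chi_{\alpha,n}}$ is valid. Indeed, an output $\nu$ from $\mu\vDash\varphi_{\alpha,n}$ has $\nu(v^j_\alpha)\ge\mu(v^j_{\alpha+1})\ge r_j+2^{-n}$, and rounding costs at most $2^{-n-1}$. These triples form a scheme. It is derivable by the induction hypothesis for the loop body, together with the cases of $\skp$ and conditionals.

For the side condition, let $\nu\vDash\chi_{\alpha,n}$, so that $\nu(v^j_\alpha)>r_j$ for all $j$. If $\alpha=0$, then $\nu\vDash\psi$. Otherwise $\vec v_\alpha=\sup_{\beta<\alpha}\vec v_{\beta+1}$. By monotone convergence, some $\beta<\alpha$ has $\nu(v^j_{\beta+1})>r_j$ for all $j$. Then $\nu\vDash\varphi_{\beta,k}$ for large $k$.

Finally, $\vec v_{\kappa+1}=\wpre(W,\vec f)$, so $\sure\sigma\Rightarrow\varphi_{\kappa,n}$ for large $n$. Also $\psi\Rightarrow\as{\vec f\ge\vec r\,}$. So \rn{Descent} and \rn{Consequence} complete this case.

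Each case invokes the induction hypothesis on one scheme per immediate subprogram, and adds a bounded number of lines. The total is $O(|C|)$.
\end{proof}

\section{Necessity of the New Rules}\label{app:need}

By soundness, every triple in a derivation is valid. Fix a program $C$ and a state $\sigma$. Let $\nu$ have mass one, and be supported on states that agree with $\sigma$ on the variables that $C$ does not modify. Say that $\triple\varphi C\psi$ \emph{permits} $(\sigma,\nu)$ if $\delta_\sigma\vDash\varphi$ implies $\nu\vDash\psi$.

Call \rn{Consequence}, \rn{Constancy}, \rn{Top}, \rn{Case}, \rn{Limit}, and the splitting rules \emph{structural}. Recall that \rn{Constancy} conjoins $\sure P$ to both sides of a triple, where $P$ mentions no modified variable.

\begin{lemma}\label{lem:permit}
If the premises of a structural rule are valid and permit $(\sigma,\nu)$, then its conclusion permits $(\sigma,\nu)$. For \rn{Case}, only the premise for $\sigma$ matters. For \rn{Limit}, any one premise suffices when $\nu$ is a point mass.
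\end{lemma}
\begin{proof}
The claim is immediate for \rn{Consequence}, \rn{Constancy}, \rn{Top}, and \rn{Case}.

For the splitting rules, suppose that $\delta_\sigma\vDash\varphi_1\oplus_p\varphi_2$. Both $\varphi_i$ are satisfiable, and so both $\psi_i$ are. Since $\delta_\sigma$ is an extreme point of $\D$, it satisfies each $\varphi_i$ of positive weight. Then $\nu$ satisfies the corresponding $\psi_i$, and $\nu\vDash\psi_1\oplus_p\psi_2$.

For \rn{Limit}, suppose that $\nu\vDash\psi\oplus_{1-\varepsilon}\top$ for all $\varepsilon$. Writing $\psi$ as $\as{\vec f\ge\vec q\,}$, we get $\nu(f_j)\ge(1-\varepsilon)q_j$ for all $\varepsilon$, so $\nu\vDash\psi$. If $\nu$ is a point mass, extremality gives this from a single $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:need}]
Each part is an induction on derivations of triples about the program in question.

\smallskip\noindent(1) Let $\sigma(x)=1$ and write $\delta_k$ for $\delta_{\sigma[x:=k]}$. We show that every triple derived without \rn{Catalyst} permits $(\sigma,\delta_0)$, which \eqref{eq:ruin} does not. By Lemma~\ref{lem:permit}, we need only check the four loop rules of \cite[\S5]{dol}. Assume that $\delta_\sigma$ satisfies the precondition. The body $C$ sends it to $\mu=\frac12\delta_0+\frac12\delta_2$.
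\begin{itemize}
\item \rn{Zero-One} concludes $\triple\varphi W\psi$ from premises that include $\varphi\Rightarrow\sure e$, $\psi\Rightarrow\sure{\lnot e}$, and $\triple\varphi C{\varphi\nd\psi}$. So $\mu=q\mu_1+(1-q)\mu_2$ with $\mu_1\vDash\varphi$ and $\mu_2\vDash\psi$. Restricting to $\lnot e$ shows that $\mu_2=\delta_0$.

\item \rn{Bounded Variant} concludes $\triple{\bignd_{k=0}^N\varphi_k}W{\varphi_0}$, where $\varphi_0\Rightarrow\sure{\lnot e}$ and $\varphi_n\Rightarrow\sure e$ for $n\ge1$. Its premises imply $\vDash\triple{\varphi_n}C{\bignd_{k=0}^N\varphi_k}$ for $n\ge1$. By extremality, $\delta_\sigma\vDash\varphi_n$ for some $n\ge1$. The previous argument gives $\delta_0\vDash\varphi_0$.

\item The two rank rules conclude $\triple{\sure P}W{\sure{P\land\lnot e}}$, and their premises imply that $C$ preserves $P$ from states satisfying $e$. So $\mu\vDash\sure P$, and $\delta_0\vDash\sure{P\land\lnot e}$.
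\end{itemize}

\smallskip\noindent(2) Let $\sigma(x)=\sigma(y)=1$. Let $\nu_t$ give mass $\frac23-t$ to $\sigma[y:=0]$ and mass $\frac13+t$ to $\sigma[x:=0,y:=0]$. For $t>0$, the triple \eqref{eq:geo} does not permit $(\sigma,\nu_t)$.

The only non-structural rule for this program is \rn{Seq}. Consider an instance whose precondition holds of $\delta_\sigma$, with postcondition $\psi$ and an intermediate assertion $\vartheta$ that has at most $c$ cells. Let $\tau_k=\sigma[x:=2^{-k},y:=0]$. The loop outputs $\sum_k2^{-k-1}\delta_{\tau_k}$, which therefore satisfies $\vartheta$. Hence $\nu_0\vDash\psi$.

Two states $\tau_k$ and $\tau_l$ with $k<l\le c$ share a cell. Moving the mass of $\tau_k$ to $\tau_l$ gives another model of $\vartheta$, by Lemma~\ref{lem:nf}. Its output is $\nu_t$, where
\[
t=2^{-k-1}(2^{-k}-2^{-l})\ge4^{-c}.
\]
By convexity, the conclusion of this instance permits $(\sigma,\nu_s)$ for all $0\le s\le4^{-c}$.

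Suppose that the number of atoms per assertion is bounded. Then one $c$ works for all instances, and by Lemma~\ref{lem:permit} every derived triple permits $(\sigma,\nu_{4^{-c}})$. Suppose instead that \rn{Limit} is not used. Then each structural step depends on finitely many premises, so every derived triple permits $(\sigma,\nu_s)$ for all sufficiently small $s>0$. In neither case is \eqref{eq:geo} derived. We used only the validity of the premises of \rn{Seq}, so the additional rules make no difference.

\smallskip\noindent(3) Take infinitely many states that satisfy the precondition and have distinct values of $x$. We claim that every triple derived without \rn{Case} permits $(\sigma,\delta_{\sigma[y:=0]})$ for all but finitely many of these states. For \rn{Prob}, the precondition fixes $x$, so at most one of them satisfies it. For structural rules, apply Lemma~\ref{lem:permit}, using a single premise of \rn{Limit}. The triple \eqref{eq:bias} permits none of these pairs.

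\smallskip\noindent(4) Without \rn{Top}, the zero distribution satisfies the precondition of no derived triple about $\skp\nd\skp$. This is clear for \rn{Nondet}, \rn{Case}, and \rn{Constancy}, whose preconditions force mass one. For each other structural rule, if zero satisfies the precondition of the conclusion, then it satisfies the precondition of some premise.
\end{proof}

\end{document}
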